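\documentclass[reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal testing of flag-based fault tolerance with unencoded product states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flagged stabilizer measurement is allowed to make small errors, so a test of its fault tolerance must find rare large errors among many harmless ones. Lanka proposed such a test for the $[[5,1,3]]$ code, using an encoded state and tomography in 243 settings. We show that unencoded product states give a better test, valid for any stabilizer code and for arbitrary noise inside the measurement circuit. Errors of weight above $t$ that occur with probability $\eps$ are detected in $O(3^t/\eps)$ shots, independently of the code size, and smaller errors never cause a rejection. For stabilizers of weight at least $13(t+1)$, the probability of missing them in $N$ shots is at most $[1-(2/3)^{t+1}\eps]^N$. This is exactly optimal among experiments with one use of the circuit per shot and single-qubit readout, even with entangled inputs and adaptivity. Three settings test the two-ancilla flag circuit, including its flagged branch. At physical error rate $p$, the tests certify an $O(p^{t+1})$ failure bound for a complete error-correction cycle with the optimal $O(p^{-(t+1)})$ shots. For the $[[5,1,3]]$ code this is $O(p^{-2})$, whereas we prove that the encoded test needs $\Omega(p^{-3})$.
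\end{abstract}

\maketitle

\section{Introduction}

Fault-tolerant error correction is expensive for small quantum processors. Flag qubits reduce the cost by signalling the faults that could spread from an ancilla to many data qubits \cite{CR18,CB18,CR20,PR23,AM24}. The guarantee of a flag circuit rests on a local noise model, which crosstalk can violate, so it should be checked on the hardware. Lanka \cite{Lanka} proposed a check for devices without reset or mid-circuit measurement. One prepares a state of the $[[5,1,3]]$ code, measures one stabilizer with a flag, and reconstructs the output by tomography. In that experiment the state preparation alone had a fidelity near $40\%$, and only the branch with trivial flag and syndrome was analysed.

Other methods address parts of the problem. Hilder \emph{et al.} \cite{Hilder} ran a flagged parity check on product inputs and reported parity fidelities and entanglement witnesses (see also \cite{RB21}). Emerson \emph{et al.} \cite{Emerson} introduced the idea of measuring the error weights of a channel by counting flips in random local bases. Flammia and O'Donnell \cite{FO21} used the same probes to estimate Pauli error rates. At total error rate $p$, their guarantee needs $\tilde O(p^{-(2t+1)})$ shots to resolve a rate $p^{t+1}$. Verification of states, gates and code spaces \cite{PLM18,ZZ20,Zheng24} has the better scaling $1/\eps$, but it also rejects correctable errors. Logical-level protocols \cite{Girling,Porta} need encoded states and repeated syndrome extraction. Learning from syndrome data \cite{Xiao} can use fewer shots than the inverse logical error rate, but it assumes local sparse Pauli noise, which is part of what we want to test.

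Here we use the probes of \cite{Emerson,FO21} to test a flagged measurement directly. Two features separate this problem from channel estimation. The ideal circuit entangles its input, and a raised flag makes some large errors acceptable. We show that product states nevertheless give a test that accepts every tolerated error and has the optimal scaling $1/\eps$. To our knowledge this is the first such test for flagged measurements. We determine its exact optimal error probability for large stabilizers, and we turn it into a certificate for a complete adaptive cycle. All results are analytical.

Section~\ref{sec:flags} reviews flag circuits. Section~\ref{sec:proposal} proves a limit on the encoded test and states our proposal. Section~\ref{sec:impl} describes its implementation, Sec.~\ref{sec:results} proves the main results, and Sec.~\ref{sec:concl} lists open problems.

\section{Syndrome extraction with flags}
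\label{sec:flags}

Consider $n$ data qubits and a stabilizer $g$ of weight $w$. After single-qubit Clifford gates we may take $g=Z_1\cdots Z_w$. Put $W=\{1,\dots,w\}$ and $\Pi_\sigma=(I+(-1)^\sigma g)/2$. We write Pauli errors up to phase as $E=X^xZ^z$, and we add bits modulo two. The weight of $E$ is $|E|$. Since $E$ and $Eg$ act identically after the measurement, we also use
\[
|E|_g=\min\{|E|,|Eg|\}.
\]

A \emph{gadget} for $g$ is a Clifford circuit that outputs a syndrome bit $s$ and a flag record $f$, given by parities of ancilla outcomes. Without faults it applies $\Pi_s$ and returns $f=0$. A \emph{fault} is an arbitrary Pauli error at one preparation, gate, wait or measurement. The effect of any set of faults is a triple $(E,r,f)$. The gadget applies $\Pi_\sigma$ and then $E$, and it reports $s=\sigma+r$ and $f$.

The two-ancilla gadget of Chao and Reichardt \cite{CR18} is the one tested in \cite{Lanka}. A syndrome qubit in $\ket0$ is the target of CNOTs from data qubits $1,\dots,w$ in turn. A flag qubit in $\ket+$ controls a CNOT onto the syndrome qubit after the first of these gates, and another before the last. The flag is read in the $X$ basis. A $Z$ error on the syndrome qubit spreads to the controls of all later gates. Hence, modulo $g$, the errors caused by at most one fault are exactly
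\begin{equation}
\begin{aligned}
f=0:&\quad |E|_g\le1,\\
f=1:&\quad I\ \text{ and }\ P_iZ_{i+1}\cdots Z_w ,
\end{aligned}
\label{eq:list}
\end{equation}
where $2\le i\le w-1$ and $P\in\{I,X,Y,Z\}$.

We measure the severity of a triple by one of two costs.
\begin{itemize}
\item The gadgets of \cite{CR20,PR23,AM24} come with Pauli corrections $R_f$, with $R_0=I$, such that $j\le t$ faults leave $|R_fE|_g\le j$. Such gadgets exist for every $w$ and $t$ \cite{CR20}. Their \emph{weight cost} is $c=\max\{|R_fE|_g,r\}$.
\item For any gadget, let $\kappa(E,f)$ be the least number of faults that produce the flags $f$ and the error $E$ modulo $g$, or $\infty$ if no set of faults does. The \emph{fault cost} is $c=\max\{\kappa(E,f),r\}$. It suits gadgets whose flagged errors are left to the decoder, as in \cite{CR18,CB18}.
\end{itemize}
In both cases $j\le t$ faults produce cost at most $j$. We write $\eps_j$ for the probability that a use of the gadget has cost at least $j$. Lemma~\ref{lem:law} will define it for arbitrary noise. A device that follows the local noise model has $\eps_j=O(p^j)$ for $j\le t+1$, and this is the property we test.

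\section{Proposal}
\label{sec:proposal}

The experiment of \cite{Lanka} has the following form.
\begin{itemize}
\item Prepare the five-cycle graph state $\psi$, which is the state $\ket{-}_L$ of the $[[5,1,3]]$ code.
\item Run the flagged gadget once.
\item Measure each data qubit separately, and apply the error correction in postprocessing.
\end{itemize}

\subsection{Limits of the encoded experiment}

This design is inefficient even if $\psi$ is perfect and tomography is replaced by the best possible analysis. Consider two devices that perform the ideal measurement and then apply at most one Pauli error. The first applies each of the 15 single-qubit errors with probability $p/15$. The second does the same, and also applies $Z_1Z_2$ with probability $\eps$. Take $0<p,\eps\le1/2$. After ideal decoding the first device never fails, and the second fails with probability $\eps$.

\begin{proposition}
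\label{prop:encoded}
Suppose an experiment uses the input $\psi$ and arbitrary adaptive single-qubit measurements. If it identifies either device with probability at least $2/3$, it uses at least $p/(3600\eps^2)$ shots.
\end{proposition}

\begin{proof}
We identify pure states with their projectors and put $\Gamma=\sum_{|E|\le1}E\psi E$. We first show that every pure product state $\phi$ satisfies
\begin{equation}
\Tr(\phi\,\Gamma)\ge 3/80 .
\label{eq:overlap}
\end{equation}
Measure each qubit of $\psi$ along the Bloch vector of $\phi_i$. Let $\xi_i=\pm1$ be the outcomes, and let $k$ count the outcomes $-1$. Since $X\phi_iX+Y\phi_iY+Z\phi_iZ=\phi_i+2\phi_i^\perp$,
\[
\Tr(\phi\,\Gamma)=6\Pr(k=0)+2\Pr(k=1).
\]
The cubic $F(k)=(2-k)(4-k)(5-k)$ takes the values $40,12,0,-2,0,0$ at $k=0,\dots,5$. Therefore $\Tr(\phi\,\Gamma)\ge\frac3{20}\mathbb E F(k)$. The state $\psi$ has no stabilizer of weight one or two, so all first and second moments of distinct $\xi_i$ vanish. Substituting $k=(5-\sum_i\xi_i)/2$ gives
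\[
\mathbb E F(k)=\tfrac52+\tfrac34\sum_{|T|=3}a_T,\qquad a_T=\mathbb E\prod_{i\in T}\xi_i .
\]

Each triple $T$ supports exactly one nontrivial stabilizer, a cyclic shift of $ZXZII$ or $XIYYI$. Up to sign, $a_T$ is the product of the three Bloch components selected by its letters. If $h_T\in[0,1]$ is the mean of their squares, then $|a_T|\le h_T^{3/2}$. Two of these stabilizers that share two sites differ at both, since otherwise they would anticommute or have a product of weight two. So among the four triples inside a set of four sites, each site shows each letter once, and the four values $h_T$ sum to $4/3$. By convexity, their $|a_T|$ sum to at most $1+3^{-3/2}$. Each triple lies in two of the five such sets. Hence $\sum_T|a_T|\le\frac52(1+3^{-3/2})<3$. This gives $\mathbb E F(k)\ge1/4$ and proves \eqref{eq:overlap}.

Each outcome $o$ of a shot has a product measurement operator. Refining the measurement, we may write it as $\alpha_o\phi_o$ with $\phi_o$ a pure product state. The first device outputs a state $\rho\ge(p/15)\Gamma$, so it gives $o$ with probability at least $\alpha_op/400$. The second changes this probability by $\eps\alpha_o\Delta_o$, where $\Delta_o=\Tr[\phi_o(Z_1Z_2\psi Z_1Z_2-\psi)]$. We have $|\Delta_o|\le1$ and $\sum_o\alpha_o|\Delta_o|\le2$. The $\chi^2$ divergence of one shot is thus at most $800\eps^2/p$, whatever the earlier outcomes were. It bounds the relative entropy. The chain rule and Pinsker's inequality then give $800N\eps^2/p\ge2/9$ for $N$ shots.
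\end{proof}

The constant is not optimized. At the rate $\eps=\Theta(p^2)$ expected of a distance-three code, the bound is $\Omega(p^{-3})$. The obstacle is that harmless errors can explain every possible outcome.

\subsection{An unencoded experiment}

We instead make some outcomes impossible for harmless errors. One shot runs as follows.
\begin{itemize}
\item Draw a \emph{setting} $b\in\{X,Y,Z\}^n$ from a fixed distribution, and draw $u\in\{0,1\}^n$ uniformly.
\item Prepare qubit $i$ in the eigenstate of $b_i$ with eigenvalue $(-1)^{u_i}$.
\item Run the gadget once, and measure qubit $i$ in the basis $b_i$, with outcome bit $v_i$.
\item Record $b$, $f$ and the flips $y=u+v$. If $b_i=Z$ for all $i\in W$, also record $r=s+\sum_{i\in W}u_i$.
\item Reject the shot at level $j$ if no triple of cost below $j$ could have produced this record.
\end{itemize}

\section{Implementation on a device without reset}
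\label{sec:impl}

\subsection{Device}

The only entangling gates in a shot are those of the gadget. If each flag has its own qubit, all measurements can be made at the end. For the $[[5,1,3]]$ code, seven qubits suffice.

We model the noisy gadget as an arbitrary quantum instrument $\{\mathcal M_{s,f}\}$ on the $n$ data qubits. This covers ancilla errors, coherent errors, and crosstalk among any number of qubits. We assume that successive uses are independent applications of the same instrument, and we exclude leakage of the data.

\subsection{Preprocessing: random frames}

A \emph{randomized call} draws a uniform Pauli operator $Q$ and a uniform bit $a$. It applies $Qg^a$, then the gadget, then $Q$. It flips the reported bit $s$ if $Q$ anticommutes with $g$. The next lemma is a case of randomized compiling for measurements \cite{BW23}. We include its short proof.

\begin{lemma}
\label{lem:law}
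For every instrument there is a distribution $\mu$ on triples such that a randomized call with reported outcome $(s,f)$ acts as
\[
\rho\mapsto\sum_{E,r}\mu(E,r,f)\,E\,\Pi_{s+r}\,\rho\,\Pi_{s+r}\,E .
\]
\end{lemma}

\begin{proof}
Expand each Kraus operator of $\mathcal M_{s,f}$ as $K=\sum_{E,\sigma}k_{E,\sigma}E\Pi_\sigma$, with one $E$ from each class modulo $g$. Let $\tau=1$ if $Q$ anticommutes with $g$, and $\tau=0$ otherwise. The randomization sends $E\Pi_\sigma$ to $\pm(-1)^{a(\sigma+\tau)}E\Pi_{\sigma+\tau}$, where the first sign is the commutation sign of $Q$ and $E$. Averaging over $a$ removes cross terms with different $\sigma$. Averaging over $Q$ at fixed $\tau$ removes cross terms with different $E$. The reported bit is $s+\tau$, and $\tau$ is uniform. The claim follows with
\[
\mu(E,r,f)=\tfrac12\sum_s\sum_{K\in\mathcal M_{s,f}}|k_{E,s+r}|^2 .
\]
These numbers sum to one by trace preservation.
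\end{proof}

We define $\eps_j=\mu(c\ge j)$.

Let $\pi_b(E)$ be the bit string that marks the sites where $E_i$ anticommutes with $b_i$. Then $\pi_b(g)$ marks the set $A=\{i\in W:b_i\ne Z\}$. The projector $\Pi_\sigma$ maps the input to a combination of itself and the input flipped on $A$. So a randomized call with triple $(E,r,f)$ gives
\begin{equation}
y\in\{\pi_b(E),\ \pi_b(Eg)\}.
\label{eq:pattern}
\end{equation}
If $A$ is empty, then $\sigma=\sum_{i\in W}u_i$ and the recorded $r$ is the true one.

The test needs no extra gates for this randomization. The operator $Qg^a$ only relabels the uniform string $u$, and the last $Q$ only relabels $v$. Together they change $y$ by $a\,\pi_b(g)$, which \eqref{eq:pattern} ignores, and they leave the recorded $r$ unchanged.

\subsection{Postprocessing}

\subsubsection{Scores}

A triple is \emph{consistent} with a record if it has the recorded flags, satisfies \eqref{eq:pattern}, and has the recorded $r$ when there is one. The \emph{score} of the record is the least cost of a consistent triple. A shot is rejected at level $j$ when its score is at least $j$. The score never exceeds the true cost.

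A distribution of settings has \emph{gap} $\gamma$ at level $j$ if every triple of cost at least $j$ is rejected with probability at least $\gamma$. The rejection probability $q_j$ then satisfies
\begin{equation}
\gamma\eps_j\le q_j\le\eps_j .
\label{eq:sandwich}
\end{equation}
At level one, an equal mixture of the all-$X$ and all-$Z$ settings has gap $1/2$ for either cost. The first reveals $z$ modulo $g$, and the second reveals $x$ and $r$.

\subsubsection{Confidence bounds}

Suppose $N_j$ of $N$ shots are rejected at level $j$. For $\Lambda>0$ put $\bar\eps_j=1.6(N_j+\Lambda)/(\gamma N)$. Markov's inequality for $e^{-N_j}$ and $e^{N_j}$ gives
\[
(1-e^{-1})Nq_j-\Lambda\le N_j\le(e-1)Nq_j+\Lambda ,
\]
where each side fails with probability at most $e^{-\Lambda}$. By \eqref{eq:sandwich}, with probability at least $1-2e^{-\Lambda}$,
\begin{equation}
\eps_j\le\bar\eps_j\le\frac6\gamma\max\Big\{\eps_j,\frac\Lambda N\Big\}.
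\label{eq:confidence}
\end{equation}

\subsubsection{Preparation and readout errors}

No calibration matrix is needed. Suppose the data preparation and readout are perfect with probability at least $\lambda$, independently of the setting, the input and the gadget's noise. Then $q_j\ge\lambda\gamma\eps_j$, so the upper confidence bound remains valid with $\lambda\gamma$ in place of $\gamma$. Moreover, a preparation or readout flip acts as one more single-qubit fault. A shot with fewer than $j\le t+1$ faults in total, these flips included, is never rejected at level $j$.

\section{Results}
\label{sec:results}

\subsection{Testing the error weight}

We start with the weight cost at a level $m\ge2$. The rule is to reject when both $y+\pi_b(R_f)$ and $y+\pi_b(R_fg)$ have weight at least $m$.

For comparison, a \emph{local-readout experiment} is any procedure of the following kind. Each shot applies the gadget once to an arbitrary state, which may be encoded or entangled with a reference. The data qubits are then measured one at a time, and the reference is measured arbitrarily. Every choice may depend on all earlier outcomes.

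\begin{theorem}
\label{thm:weight}
Let $m\ge2$ and $\gamma_*=(2/3)^m$.
\begin{enumerate}
\item[(a)] For all $n$ and $w$, uniformly random settings have gap $3^{-m}$ at level $m$.
\item[(b)] If $w\ge13m$, some distribution of settings has gap $\gamma_*$ at level $m$.
\item[(c)] Let $w\ge2m$ and $0<\eps\le(3/4)^m$. There are devices $\mathsf G$ with $\eps_m=0$ and $\mathsf B$ with $\eps_m=\eps$ such that every $N$-shot local-readout experiment obeys
\[
\Pr\nolimits_{\mathsf B}(\text{accept})\ge(1-\gamma_*\eps)^N\Pr\nolimits_{\mathsf G}(\text{accept}).
\]
\end{enumerate}
\end{theorem}

Parts (b) and (c) solve the testing problem exactly for $w\ge13m$ and $\eps\le(3/4)^m$. Require that all devices with $\eps_m=0$ be accepted with probability at least $1-\alpha$. Then the smallest possible worst-case probability of accepting a device with $\eps_m\ge\eps$ is
\begin{equation}
(1-\alpha)\big[1-(2/3)^m\eps\big]^N .
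\label{eq:minimax}
\end{equation}
It is attained by accepting with probability $1-\alpha$ when no shot of the test in (b) is rejected. Thus encoding, entangled inputs and adaptivity give no advantage.

\begin{proof}
Absorb $R_f$ into $E$. For (a) and (b), fix $E$ with $|Eg|\ge|E|\ge m$. Put $k=|\pi_b(E)|$ and $k'=|\pi_b(Eg)|$. We must bound $\Pr(k\ge m,\ k'\ge m)$ from below.

(a) A site where both $E$ and $Eg$ are nontrivial contributes to both counts with probability at least $1/3$. A site where only one is nontrivial contributes to that count with probability $2/3$. Choose as many sites of the first kind as possible, up to $m$, and call their number $h$. We can then choose $m-h$ further sites for $E$ and $m-h$ other sites for $Eg$. All chosen sites contribute with probability at least $3^{-h}(4/9)^{m-h}\ge3^{-m}$.

(b) Identify $Z,X,Y$ with $0,1,2\in\mathbb F_3$. Let $V(\ell)$ count the words of $\mathbb F_3^w$ of weight at most $\ell$. Then
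\[
V(\ell)\le8^\ell\sum_{j}\binom wj\Big(\frac28\Big)^j=8^\ell(5/4)^w .
\]
Since $(48/25)^{13}>8^4$, we obtain $V(m)V(3m-2)<3^w$.

As in the Gilbert--Varshamov argument, take a maximal linear code $D\subseteq\mathbb F_3^w$ with no nonzero word of weight at most $m$. By maximality, every word is within distance $m$ of $D$. So $|D|\ge3^w/V(m)>V(3m-2)$. The dual code $D^\perp$ has $|D|$ cosets, and therefore one coset contains only words of weight at least $3m-1$. Draw $b$ on $W$ uniformly from this coset, and draw the other letters independently and uniformly. Then $|A|\ge3m-1$ always. Any $m$ letters of $b$ are independent and uniform, because $D$ has minimum weight above $m$.

If $|E|\le2m-1$, then $k'\ge|A|-k\ge m$ always. Looking at any $m$ nontrivial sites of $E$ shows that $k\ge m$ with probability at least $\gamma_*$.

If $|E|=\ell\ge2m$, pairwise independence gives $k$ mean $2\ell/3$ and variance $2\ell/9$. The mean exceeds $m-1$ by at least $(\ell+6)/6$, and $(\ell+6)^2/36\ge2\ell/3$ is three times the variance. Cantelli's inequality gives $\Pr(k<m)\le1/4$. The same argument applies to $k'$. So both counts reach $m$ with probability at least $1/2>\gamma_*$.

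(c) Fix $T\subseteq W$ with $|T|=m$, and put $\theta=(4/3)^m\eps\le1$. Let $\mathcal B$ be the channel that applies a uniformly random Pauli operator on $T$ with probability $\theta$, and otherwise does nothing. Each nontrivial error on $T$ has probability $3^{-m}\eps$. Device $\mathsf B$ is the ideal gadget followed by $\mathcal B$. The $3^m$ errors of full weight on $T$ have $|Eg|\ge w-m\ge m$, so this device has $\eps_m=\eps$.

Now use the universal-NOT map \cite{BHW99},
\[
\begin{aligned}
\mathcal N(\rho)&=\Tr(\rho)I-\rho\\
&=\tfrac12(X\rho X+Y\rho Y+Z\rho Z-\rho).
\end{aligned}
\]
It is self-adjoint, trace preserving and positive. In $\mathcal N^{\otimes T}$ the term $E\rho E$ has coefficient $2^{-m}(-1)^{m-|E|}$. Its coefficient in $\mathcal B-\gamma_*\eps\,\mathcal N^{\otimes T}$ is therefore
\[
3^{-m}\eps\,\big[1-(-1)^{m-|E|}\big],
\]
plus $1-\theta$ if $E=I$. These coefficients are nonnegative, and they vanish when $|E|=m$. Hence
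\begin{equation}
\mathcal B=(1-\gamma_*\eps)\,\mathcal G+\gamma_*\eps\,\mathcal N^{\otimes T},
\label{eq:split}
\end{equation}
where $\mathcal G$ is a Pauli channel whose errors have weight below $m$. Device $\mathsf G$ is the ideal gadget followed by $\mathcal G$.

Condition on the earlier shots and on the ideal gadget's outcome. Each result of the final readout has a measurement operator $O_1\otimes\cdots\otimes O_n\otimes O_{\rm ref}$ with positive factors. Applying $\mathcal N$ to single-qubit factors keeps this operator positive. The last term of \eqref{eq:split} thus adds a nonnegative amount to the probability of the result. So each result is at least $1-\gamma_*\eps$ times as likely for $\mathsf B$ as for $\mathsf G$. Multiply over the $N$ shots and sum over accepting transcripts.
\end{proof}

The factor $2/3$ is familiar from the verification of a single Bell pair \cite{HMT06,PLM18}. The proof also applies if only shots with $f=0$ may be rejected. That version tests the flag condition of \cite{CB18}, that large errors must raise a flag.

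\subsection{Testing the flagged branch}

For the fault cost, the acceptable errors need not lie near any single correction. We show that product states still separate them from all other errors.

\begin{theorem}
\label{thm:three}
For the two-ancilla gadget with any $n\ge w\ge4$, an equal mixture of the all-$X$, all-$Y$ and all-$Z$ settings has gap $1/3$ at level two of the fault cost. No two settings have a positive gap.
\end{theorem}

\begin{proof}
The three settings reveal $z$ modulo $1_W$, $x+z$ modulo $1_W$, and $x$, where $1_W$ is the indicator of $W$. Suppose all three records have score at most one. We show that $E$ is in the list \eqref{eq:list}.

Let $f=0$. Then $|x|\le1$, and each of $z$ and $x+z$ is within distance one of $0$ or of $1_W$. They are near the same one of these words, since otherwise $w\le3$. Replacing $E$ by $Eg$ if necessary, we get $|z|\le1$ and $|x+z|\le1$. Each nontrivial letter of $E$ appears in exactly two of the three patterns, so
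\[
2|E|=|x|+|z|+|x+z|\le3 .
\]
Hence $|E|\le1$.

Let $f=1$. The listed errors are trivial outside $W$, so $E$ is too. The all-$Z$ record shows that $x$ is zero or marks a single site $i$ with $2\le i\le w-1$. The other two records show that $z$ and $x+z$ each change value at most once along $W$. If $x=0$, then $E$ is in the list. Otherwise $z$ and $x+z$ differ only at the interior site $i$. Their common end bits must differ, or both words would be constant. Up to complement, the two words are then $0^i1^{w-i}$ and $0^{i-1}1^{w-i+1}$. Thus $E=P_iZ_{i+1}\cdots Z_w$ modulo $g$.

Finally, given two settings $b$ and $b'$, take the unflagged error with letter $b_1$ on qubit 1 and letter $b'_2$ on qubit 2. It has $|E|_g=2$, but its score is at most one in both settings.
\end{proof}

The devices of Theorem~\ref{thm:weight}(c) also apply to this gadget, by \eqref{eq:list}. So no local-readout experiment can improve the gap $1/3$ beyond $4/9$. For example, $9000$ shots without a rejection establish $\eps_2<10^{-3}$ at $95\%$ confidence. Any local-readout test that always accepts devices with $\eps_2=0$ needs more than $6700$ shots for this. The two devices of Proposition~\ref{prop:encoded} are separated in $O(1/\eps)$ shots.

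The next result covers any number of faults and any ancilla circuit. Call a gadget \emph{standard} if each data qubit in $W$ takes part in exactly one gate, as the control of a CNOT onto an ancilla, and the other data qubits are idle. Cat-state gadgets \cite{Shor} and flag gadgets that couple each data qubit once are standard.

\begin{theorem}
\label{thm:general}
For a standard gadget and any $t$, there are $M\le1+\sum_{k=0}^t\binom nk$ settings whose equal mixture has gap $1/M$ at every level $j\le t+1$ of the fault cost.
\end{theorem}

\begin{proof}
Suppose a set of faults produces flags $f$ and the error $E'=X^{x'}Z^{z'}$. Data qubits act only as controls, so propagation never creates an $X$ component on them. Each site of $x'$ is therefore touched by a fault. These faults are distinct, because no location touches two data qubits. So $\kappa(E',f)\ge|x'|$.

We can move such a fault to just after the CNOT of its data qubit, where it is still a single fault. For an idle qubit no move is needed. Changing its component on the data qubit then changes that letter of $E'$ and nothing else. Hence
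\begin{equation}
\kappa(E,f)\le\kappa(E',f)
\label{eq:closure}
\end{equation}
whenever $E$ agrees with $E'$ outside the support of $x'$.

Use the all-$Z$ setting and, for each set $B$ of at most $t$ sites, the setting with $Z$ on $B$ and $X$ elsewhere. Consider a triple with error $E=X^xZ^z$. If $|x|>t$, the all-$Z$ setting gives a score of at least $t+1$. Otherwise take $B$ to be the support of $x$. Any consistent error has a representative $E'$ with $\pi_b(E')=\pi_b(E)$. Then $x'=1$ on $B$, and $z'=z$ outside $B$. So $E$ agrees with $E'$ outside the support of $x'$, and \eqref{eq:closure} shows that the score is at least $\kappa(E,f)$. The remaining case is $\kappa=0$ and $r=1$, which the all-$Z$ setting detects.
\end{proof}

\subsection{Complete error-correction cycles}

A \emph{cycle} is an adaptive procedure that makes at most $L$ randomized calls, chosen from $J$ gadgets, and applies Pauli corrections. It starts from a code state, and it fails if ideal decoding of its output does not return that state. We say that it \emph{tolerates cost $t$} if it cannot fail when the costs of its calls sum to at most $t$.

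Every stabilizer code of distance $2t+1$ has such a cycle for the weight cost. Following Shor \cite{Shor}, measure all generators repeatedly, applying each $R_f$, until $t+1$ consecutive rounds agree. Then apply a minimum-weight correction for that syndrome. With total cost at most $t$, agreement occurs within $(t+1)^2$ rounds, and one of the agreeing rounds has cost zero. That round gives the true syndrome of an error of weight at most $t$. The errors that come after it also have total weight at most $t$.

\begin{theorem}
\label{thm:cycle}
Suppose a cycle tolerates cost $t$. Let $\bar\eps_0=1$, and let $\bar\eps_j$ bound $\eps_j$ for all its gadgets. Its failure probability satisfies
\begin{equation}
p_L\le\sum_{j_1+\cdots+j_L=t+1}\ \prod_{l=1}^L\bar\eps_{j_l}.
\label{eq:cycle}
\end{equation}
Suppose further that the tests have gap $\beta^j$ at each level $j\le t+1$. Let $0<p\le1$ and $\Lambda=\ln[2J(t+1)/\delta]$, and take $N\ge\Lambda p^{-(t+1)}$ shots per gadget and level. With probability at least $1-\delta$, the measured bound \eqref{eq:cycle} is valid. If all gadgets have $\eps_j\le p^j$ for $j\le t+1$, then on the same event this bound is at most
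\[
\binom{L+t}{t+1}\Big(\frac{6p}{\beta}\Big)^{t+1}.
\]
\end{theorem}

\begin{proof}
Assign cost zero to calls that are not made. If the cycle fails, there are nonnegative integers $j_l$ with sum $t+1$ such that call $l$ has cost at least $j_l$ for every $l$. By Lemma~\ref{lem:law}, each of these events has probability at most $\bar\eps_{j_l}$ conditional on the preceding calls. A union bound gives \eqref{eq:cycle}.

The bounds \eqref{eq:confidence} hold for all gadgets and levels together with probability at least $1-\delta$. If $\eps_j\le p^j$, they give $\bar\eps_j\le6(p/\beta)^j\le(6p/\beta)^j$ for $1\le j\le t+1$. The sum in \eqref{eq:cycle} has $\binom{L+t}{t+1}$ terms.
\end{proof}

We may take $\beta=1/3$ for the weight cost, for every code, by Theorem~\ref{thm:weight}(a). We may take $\beta=1/M$ for the fault cost by Theorem~\ref{thm:general}. The hypothesis $\eps_j\le p^j$ affects only the size of the certificate, and not its validity.

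For a fixed cycle, the scaling $p^{-(t+1)}$ is optimal among all experiments, including those with perfect encoding and entangled measurements. To see this, let every call be ideal except that it applies a fixed logical error with probability $\eps$. The cycle then fails with probability at least $\eps(1-\eps)^{L-1}$. Yet $N$ calls are all ideal with probability $(1-\eps)^N$, so excluding this device takes $\Omega(1/\eps)$ calls.

We end with the $[[5,1,3]]$ protocol of \cite{CR18}, the full experiment that \cite{Lanka} could not run. It makes four flagged measurements in turn. At the first nonzero syndrome or flag, it measures all four generators without flags and corrects. This cycle tolerates fault cost one. A single unflagged error has weight at most one, and the flagged errors in \eqref{eq:list} have distinct syndromes \cite{CR18}.

The first call with nonzero cost must be one of the flagged calls, say the $i$th, and at most $8-i$ calls follow it. Failure requires that this call have cost at least two, or that a later call also have nonzero cost. Since $\sum_{i=1}^4(8-i)=22$,
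\begin{equation}
p_L\le4\bar\eps_2+22\,\bar\eps_1^{\,2}.
\end{equation}
Here $\bar\eps_2$ concerns the four flagged gadgets and $\bar\eps_1$ concerns all eight. Three settings per flagged gadget and two per unflagged gadget supply both bounds. Thus twenty settings on seven qubits, with only final measurements, certify an $O(p^2)$ bound for the whole cycle in $O(p^{-2})$ shots.

\section{Conclusions}
\label{sec:concl}

Flag-based fault tolerance can be tested without preparing a code state. Compared with the test of \cite{Lanka}, the method has three advantages.
\begin{itemize}
\item Fewer resources: three settings replace 243, the encoding circuit is removed, and the number of shots falls from $\Omega(p^{-3})$ to $O(p^{-2})$.
\item Wider scope: it covers raised flags, complete cycles, every stabilizer code and distance, and arbitrary noise within a gadget.
\item Optimality: no experiment has a better scaling in $p$. For large stabilizers, no local-readout test of the error weight improves on \eqref{eq:minimax}.
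\end{itemize}

Some limits remain, and they suggest further work.
\begin{itemize}
\item Theorem~\ref{thm:cycle} assumes random Pauli frames, independent calls, and gadgets that act inside the cycle as they did in the test. Extra noise from resets or mid-circuit measurements must be included in the tested circuit. Leakage and memory between calls are not covered.
\item We have not found the exact optimal gap for $w<13m$. For the two-ancilla gadget it lies between $1/3$ and $4/9$.
\item The gap in Theorem~\ref{thm:general} decreases with $n$. It would be useful to know which flag gadgets with $t\ge2$ admit a gap independent of $n$ for the fault cost.
\item The certificate is an upper bound on $p_L$, and it can be loose when a decoder corrects many errors of cost above $t$.
\end{itemize}

\end{document}
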